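\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{dummy}{Dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{prop}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\qcsp}{\mathrm{QCSP}}
\newcommand{\pitwo}{\Pi_2^{\mathrm P}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sfp}{\mathsf{p}}

\title[Surjective polymorphisms and Pspace-completeness]{Surjective polymorphisms and the \\ Pspace-completeness of quantified constraints}
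\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} A finite structure is {\em S\l upecki} when none of its surjective polymorphisms depends on two variables; its quantified constraint satisfaction problem (QCSP) is then Pspace-complete. We weaken this property to an exact criterion: the QCSP is Pspace-complete when the criterion holds, and in $\pitwo$ when it fails. It follows that the QCSP of a reflexive tournament is in NL or Pspace-complete. Unless $\pitwo=\mathrm{Pspace}$, deciding whether a given structure has a Pspace-complete QCSP is co-2NEXPTIME-complete. Recognising the S\l upecki reflexive digraphs is complete for the same class, unconditionally.
\end{abstract}

\maketitle

\section{Introduction}
The surjective polymorphisms of a finite relational structure $\bbB$ determine the complexity of the quantified constraint satisfaction problem $\qcsp(\bbB)$ \cite{BBCJK}. The basic hardness criterion of this theory says that $\qcsp(\bbB)$ is Pspace-complete if $\bbB$ has at least two elements and is {\em S\l upecki}, that is, if each of its surjective polymorphisms depends on a single variable. Larivi\`ere, Larose and Pazmi\~no Pullas \cite{LLP} verified this property for the reflexive cycles of girth at least 4, and asked which reflexive digraphs have it. Behind their question lies a more general one: {\em Which property of the surjective polymorphisms is responsible for Pspace-completeness?}

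Here is the property. A variable of an operation is {\em slack} if the operation is still onto after this variable is fixed to a suitable constant. Consider operations in the variables $x_1,\dots,x_k,y_1,\dots,y_k$. A {\em move} is an unordered pair of such operations of the form
\begin{equation}\label{eq-move}
t(x_i,v_1,\dots,v_r), \qquad t(y_i,v_1,\dots,v_r),
\end{equation}
where $t$ is a polymorphism of $\bbB$ whose first variable is slack, and $v_1,\dots,v_r$ are among the $2k$ variables, with repetitions allowed. A surjective polymorphism $d$ is {\em mobile} if a finite sequence of moves leads from $d(x_1,\dots,x_k)$ to $d(y_1,\dots,y_k)$. We call $\bbB$ {\em weakly S\l upecki} if it has no mobile surjective polymorphism. In a S\l upecki structure the two members of a move are always equal, which explains the name.

\begin{theorem}\label{theorem-main} Let $\bbB$ be a finite relational structure with at least two elements. If $\bbB$ is weakly S\l upecki then $\qcsp(\bbB)$ is Pspace-complete. Otherwise $\qcsp(\bbB)$ is in $\pitwo$. \end{theorem}

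The gap between $\pitwo$ and Pspace is a theorem of Zhuk \cite{Zhuk}, and our proof relies on it. He describes the hard case by the definability of certain relations whose arities are not specified, and remarks that he knows of no good description in terms of polymorphisms. Theorem \ref{theorem-main} gives one, with no assumption that constants are available. It can be checked in concrete cases:

\begin{theorem}\label{theorem-tournaments} Let $\bbH$ be a reflexive tournament. If its initial and final strong components are both singletons then $\qcsp(\bbH)$ is in NL. Otherwise $\qcsp(\bbH)$ is Pspace-complete. \end{theorem}

The first statement is due to Larose, Markovi\'c, Martin, Paulusma, Smith and \v{Z}ivn\'y \cite{tournaments}, who obtained NP-hardness in the second case. The criterion also makes Zhuk's dichotomy effective, and the resulting algorithm is optimal. We write 2NEXPTIME for nondeterministic time $2^{2^{n^{O(1)}}}$.

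\begin{theorem}\label{theorem-meta} Suppose that $\pitwo\neq\mathrm{Pspace}$. Deciding whether $\qcsp(\bbB)$ is Pspace-complete, given $\bbB$, is co-2NEXPTIME-complete. \end{theorem}

For comparison, recognising the tractable side of the CSP dichotomy is NP-complete \cite{CL}. Our last result concerns the question of \cite{LLP} itself.

\begin{theorem}\label{theorem-slupecki} Deciding whether a reflexive digraph is S\l upecki is co-2NEXPTIME-complete, even for symmetric digraphs whose idempotent polymorphisms are all projections. \end{theorem}

Hence no characterisation of the S\l upecki reflexive digraphs can be tested in exponential time. Kunos, Larose and Pazmi\~no Pullas \cite{KLP} found a triangulated 2-sphere that is not S\l upecki, and posets for which the property first fails in arity 3. We shall see that a triangulated 2-sphere can even have a tractable QCSP (Example \ref{example-sphere}), and that the first failure can occur in exponentially large arity (Corollary \ref{cor-arity}).

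We proceed as follows. If no polymorphism is mobile, we build Zhuk's hard relations on a free algebra (Lemma \ref{lemma-hard}). In the other direction, a local form of mobility already excludes these relations (Lemma \ref{lemma-easy}), and this local form gives the upper bound in Theorem \ref{theorem-meta}. For tournaments, mobility would produce polymorphisms depending on arbitrarily many variables (Proposition \ref{prop-bounded}), which a counting argument forbids (Lemma \ref{lemma-junta}). The two lower bounds come from a doubly exponential grid that lives in a power of a nine-element structure (Lemma \ref{lemma-grid}). We arrange that a surjective polymorphism must either tile this grid or be a projection, first in a relational structure (Proposition \ref{prop-gap}) and then in a reflexive graph (Theorem \ref{theorem-graph}).

\section{Preliminaries: notation and known results}

\subsection{Structures and operations}
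All structures are finite and have a finite signature; as inputs, their relations are given by lists of tuples. The universe of $\bbB$ is $B$, and $[m]=\{1,\dots,m\}$. A {\em polymorphism} of $\bbB$ is a homomorphism from a finite power of $\bbB$ to $\bbB$. A {\em minor} of an operation is obtained by substituting variables for its variables. A {\em reflexive graph} is a symmetric digraph with all loops, so each vertex is its own neighbour.

If $f,f_1,\dots,f_r$ are operations and $f$ is $r$-ary, we write $f[f_1,\dots,f_r]$ for their composition in which the $f_i$ have pairwise disjoint sets of variables. It is onto if $f$ and the $f_i$ are, and then a slack variable of any $f_i$ remains slack. In particular, the minors of surjective polymorphisms are closed under composition.

Every polymorphism of a loopless complete graph on at least three vertices is a permutation applied to one variable \cite{GL}. If it also preserves a strict linear order, it is therefore a projection.

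\subsection{Quantified constraints}
The problem $\qcsp(\bbB)$ asks whether a given sentence, built from atomic formulas with $\wedge$, $\exists$ and $\forall$, holds in $\bbB$. It lies in Pspace. Relations defined by formulas of this kind are {\em q-definable}.

\begin{lemma}[\cite{BBCJK,CMM}]\label{lemma-known} \mbox{}
\begin{enumerate}
\item A surjective operation that preserves some relations preserves all relations q-definable from them.
\item If $\bbA$ has universe $B$ and its relations are preserved by the surjective polymorphisms of $\bbB$, then $\qcsp(\bbA)$ reduces in polynomial time to $\qcsp(\bbB)$.
\item If each of $\bbA$ and $\bbB$ has a power that maps homomorphically onto the other, then $\qcsp(\bbA)=\qcsp(\bbB)$.
\end{enumerate}
\end{lemma}

\begin{definition}[\cite{Zhuk}]\label{def-mighty} Let $A$ be a finite set, $k\geq 0$ and $m\geq 1$. Let $z,\delta,\alpha$ range over $A^{|A|}$, $A^k$, $A^m$ respectively, and $u,v$ over $A$. Consider relations $\Delta(z,\delta)$, $M(z,\delta,u)$, $M^0(z,\delta,u)$, $M^1(z,\delta,u)$ and $Q(z,\delta,\alpha,u,v)$, and write fixed parameters as subscripts. These relations form a {\em mighty tuple} if $\Delta_z\neq\emptyset$ for all $z$, if for all $(z,\delta)\in\Delta$
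\begin{enumerate}
\item each $Q_{z,\delta,\alpha}$ is an equivalence relation on the non-empty set $M_{z,\delta}$,
\item $Q_{z,\delta,\alpha}=M_{z,\delta}\times M_{z,\delta}$ when $\alpha$ is a constant tuple,
\item $M^0_{z,\delta}$ and $M^1_{z,\delta}$ are classes of $\bigcap_\alpha Q_{z,\delta,\alpha}$,
\end{enumerate}
and if moreover
\begin{enumerate}
\item[(4)] there is a $z$ such that $M^0_{z,\delta}\neq M^1_{z,\delta}$ for all $\delta\in\Delta_z$.
\end{enumerate}
\end{definition}

This is the ``mighty tuple I'' of \cite[Section 2.3]{Zhuk}.

\begin{theorem}[\cite{Zhuk}]\label{theorem-zhuk} If a mighty tuple is q-definable in $\bbA$ then $\qcsp(\bbA)$ is Pspace-complete. Otherwise $\qcsp(\bbA)$ is in $\pitwo$. \qed \end{theorem}

Reflexive digraphs that triangulate spheres have no idempotent polymorphisms besides projections \cite{Larose}. The next example, which uses powers of paths as in \cite{Martin}, shows that this does not make the QCSP hard.

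\begin{example}\label{example-sphere} Take the vertices $(i,j)$ with $-2\leq i\leq 2$ and $j\in\mathbb{Z}_4$, and join $(i,j)$ to $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$. Add two poles, at levels $\pm3$, joined to the vertices with $i=\pm2$ respectively. The cliques of the resulting reflexive graph $\bbH$ triangulate a 2-sphere. The level maps $\bbH$ onto the reflexive path $\bbP$ on $\{-3,\dots,3\}$.

Each of the 22 vertices of $\bbH$ ends a walk of length 3 from $(0,0)$. Assign such a walk to each of the 32 sign patterns in $\{+,-\}^5$, so that all vertices occur as ends. Send $\alpha\in P^5$ to $(0,0)$ if it has a zero entry, and otherwise to the vertex reached after $\min_l|\alpha_l|$ steps of the walk assigned to its signs. This is a homomorphism of $\bbP^5$ onto $\bbH$. So $\qcsp(\bbH)=\qcsp(\bbP)$, which is in P because $\bbP$ has a majority polymorphism \cite{BBCJK}.
\end{example}

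\section{The weak S\l upecki condition}

In this section we prove Theorem \ref{theorem-main}. Fix $\bbB$ with $|B|\geq 2$ and let $Z$ be the set of all maps from $B$ to $B$. For $a\in B$ define $\widehat a\in B^Z$ by $\widehat a_w=w(a)$. We work with the variables $x=(x_w)_{w\in Z}$ and $y=(y_w)_{w\in Z}$, and call $w$ the {\em index} of $x_w$ and $y_w$. The {\em diagonal} of an operation $g(x,y)$ is $g(x,x)$. The two members of a move have the same diagonal.

\begin{definition} The structure $\bbB$ is {\em locally mobile} if, for all $b,c\in B^Z$, there is a polymorphism $d:\bbB^Z\rightarrow\bbB$ such that
\begin{enumerate}
\item $d(\widehat a)=a$ for all $a\in B$;
\item $d(b)$ and $d(c)$ are connected in the graph on $B$ whose edges are the pairs $\{g(b,c),g'(b,c)\}$, where $\{g,g'\}$ is a move with diagonal $d$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma-local} If $\bbB$ is not weakly S\l upecki then it is locally mobile. \end{lemma}

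\begin{proof} Let $d$ be a mobile surjective polymorphism of arity $k$. Choose $w_1,\dots,w_k\in Z$ with $d(w_1(a),\dots,w_k(a))=a$ for all $a$. Substituting $x_{w_i}$ for $x_i$ and $y_{w_i}$ for $y_i$ turns moves into moves, so $d(x_{w_1},\dots,x_{w_k})$ works for all $b$ and $c$. \end{proof}

\begin{lemma}\label{lemma-easy} If $\bbB$ is locally mobile then $\qcsp(\bbB)$ is in $\pitwo$. \end{lemma}

\begin{proof} By Theorem \ref{theorem-zhuk} it is enough to rule out a q-definable mighty tuple. Suppose there is one. Its relations are preserved by all surjective polymorphisms. Take $z$ as in Definition \ref{def-mighty} (4). For $w\in Z$, let $wz$ be the result of applying $w$ to each entry of $z$, and choose
$$\delta^w\in\Delta_{wz},\qquad b_w\in M^0_{wz,\delta^w},\qquad c_w\in M^1_{wz,\delta^w}.$$
Let $d$ witness local mobility for $b$ and $c$. It is surjective, and applied coordinatewise to the tuples $wz$ it returns $z$. Let $\delta=d((\delta^w)_{w\in Z})$. Then $\delta\in\Delta_z$, $d(b)\in M^0_{z,\delta}$ and $d(c)\in M^1_{z,\delta}$.

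Consider a move $g=t(x_w,v_1,\dots,v_r)$, $g'=t(y_w,v_1,\dots,v_r)$ with diagonal $d$, and any $\alpha\in B^m$. The first variable of $t$ is slack, so $\alpha=t(\alpha^0,\alpha^1,\dots,\alpha^r)$ for some tuples $\alpha^j$ with $\alpha^0$ constant. Let $w_j$ be the index of $v_j$, and let $s_j$ be the value of $v_j$ at $(b,c)$. By Definition \ref{def-mighty} (2) and (1), the relation $Q$ contains
$$(wz,\delta^w,\alpha^0,b_w,c_w)\quad\text{and}\quad (w_jz,\delta^{w_j},\alpha^j,s_j,s_j)\quad (1\leq j\leq r).$$
Apply $t$ to these tuples. Since $t(x_w,x_{w_1},\dots,x_{w_r})=d(x)$, we obtain
$$(z,\delta,\alpha,g(b,c),g'(b,c))\in Q.$$
By transitivity, $Q_{z,\delta,\alpha}$ relates $d(b)$ to $d(c)$ for every $\alpha$. Thus $M^0_{z,\delta}=M^1_{z,\delta}$, contrary to the choice of $z$.
\end{proof}

\begin{lemma}\label{lemma-hard} If $\bbB$ is weakly S\l upecki then $\qcsp(\bbB)$ is Pspace-hard. \end{lemma}

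\begin{proof} Call a relation {\em invariant} if all surjective polymorphisms preserve it. Let $F$ and $E$ be the sets of minors of surjective polymorphisms in the variables $x$, and in the variables $x,y$, respectively. We identify an operation with its table of values. Then $F$ and $E$ are invariant relations on $B$, on which surjective polymorphisms act by composition.

Let $\alpha\in B^B$. Define $(g,g')\in\rho_\alpha$ to mean that $g=t(v_1,\dots,v_r)$ and $g'=t(v'_1,\dots,v'_r)$, for a surjective polymorphism $t$ and a set $I\subseteq[r]$ such that
\begin{itemize}
\item the variables $v_j,v'_j$ are equal if $j\notin I$, and have the same index if $j\in I$;
\item the places in $I$ can be fixed to constants so that the image of $t$ still contains all entries of $\alpha$.
\end{itemize}
This is a symmetric relation on $E$, and it is reflexive (take $I=\emptyset$). Related operations have the same diagonal. Let $\sim_\alpha$ be its transitive closure.

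\medskip
\noindent{\bf Claim 1.} {\em The relation $\{(\alpha,g,g'):g\sim_\alpha g'\}$ is invariant.}

\noindent{\em Proof of Claim 1.} Let $f$ be a surjective polymorphism of arity $p$, and let $t_i,I_i$ witness $(g_i,g_i')\in\rho_{\alpha^i}$ for $i\in[p]$. Then $f[t_1,\dots,t_p]$ and the disjoint union of the $I_i$ witness
$$(f(g_1,\dots,g_p),f(g'_1,\dots,g'_p))\in\rho_{f(\alpha^1,\dots,\alpha^p)}.$$
Since $\sim_\alpha$ is the $|E|$-fold composition of $\rho_\alpha$, Lemma \ref{lemma-known} (1) applies.

\medskip
\noindent{\bf Claim 2.} {\em If $\alpha$ is constant and $g,g'\in E$ have the same diagonal, then $g\sim_\alpha g'$. If $\alpha$ is the identity map and $g\sim_\alpha g'$, then a sequence of moves leads from $g$ to $g'$.}

\noindent{\em Proof of Claim 2.} For constant $\alpha$ we may take $I=[r]$, so $\rho_\alpha$ relates each $g$ to $g(x,x)$. If $\alpha$ is the identity, every place in $I$ is slack, and we change $v_j$ to $v'_j$ one place at a time.

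\medskip
Now let $\Delta$ consist of the pairs $(z,\delta)\in B^B\times F$ such that $\delta(\widehat a)=z(a)$ for all $a$. For such a pair, let $M_{z,\delta}$ be the set of members of $E$ with diagonal $\delta$, and let $Q_{z,\delta,\alpha}$ be the restriction of $\sim_\alpha$ to this set. Let $M^0_{z,\delta}$ and $M^1_{z,\delta}$ be the classes of $\delta(x)$ and $\delta(y)$ under $\bigcap_\alpha{\sim_\alpha}$. All five relations are invariant, by Claim 1 and Lemma \ref{lemma-known} (1).

The set $\Delta_z$ contains the projection $x_z$. Conditions (1) and (3) of Definition \ref{def-mighty} hold by construction, and (2) holds by Claim 2. If $z$ is the identity, each $\delta\in\Delta_z$ is a surjective polymorphism and so is not mobile. Claim 2 then gives (4).

It remains to adjust the format, since the elements of $E$ are tuples, say of length $N$. Regard them as single elements of $A=B^N$. Let the entries of $z,\delta,\alpha$ range over $A$, reading only the first coordinate of each, and pad $z$ to length $|A|$ with unused entries. We obtain a mighty tuple on $A$, whose QCSP is Pspace-hard by Theorem \ref{theorem-zhuk}. Replacing each variable by $N$ variables with the same quantifier reduces it to the QCSP of five invariant relations on $B$. We conclude with Lemma \ref{lemma-known} (2).
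\end{proof}

Theorem \ref{theorem-main} follows from Lemmas \ref{lemma-local}, \ref{lemma-easy} and \ref{lemma-hard}.

\medskip
\noindent{\bf Remark.} A polymorphism whose variables are all slack is mobile; operations of this kind appear in Chen's work on collapsibility \cite{Chen}. If all polymorphisms of $\bbB$ are idempotent, we may identify variables and take $k=1$: the condition is then simply that no sequence of moves leads from $x_1$ to $y_1$.

\section{Tournaments with a non-trivial end component are weakly S\l upecki}

We first extract a convenient sufficient condition from the definition.

\begin{prop}\label{prop-bounded} Let $X\subseteq B$ be preserved by all surjective polymorphisms of $\bbB$. Suppose that
\begin{enumerate}
\item the restrictions of surjective polymorphisms to $X$ depend on boundedly many variables;
\item if $f:\bbB^j\times\bbB^s\rightarrow\bbB$ is a polymorphism, $j\geq0$, and $f(a,\cdot)$ is onto for some $a\in B^j$, then $f(a',\cdot)$ is non-constant on $X^s$ for some $a'\in X^j$.
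\end{enumerate}
Then $\bbB$ is weakly S\l upecki.
\end{prop}

\begin{proof} Suppose that $d$ is a mobile surjective polymorphism. Choose a surjective polymorphism $e$, of arity $r$ say, for which $U=e(X^r)$ has least size. Call $q$ {\em special} if $q=e[f_1,\dots,f_r]$ for surjective polymorphisms $f_i$. A special $q$ of arity $p$ satisfies $q(U^p)=U$. Indeed, $q(U^p)$ is contained in $U$, and it is the image of a power of $X$ under the surjective polymorphism $q[e,\dots,e]$.

Write two given elements of $U$ as values of $e[d,\dots,d]$ on tuples over $U$. Pass from one tuple to the other, one copy of $d$ at a time, following the moves for $d$. This connects the two elements by a chain of pairs
\begin{equation}\label{eq-pairs} \{q(u,v),\,q(u',v)\}, \end{equation}
where $q$ is special, $u,u'\in U$ occupy a slack place of $q$, and $v$ is a tuple over $U$.

For every $j$ we construct a polymorphism $f:\bbB^j\times\bbB^s\rightarrow\bbB$ such that $f(a,\cdot)$ is onto for some $a$, and the restriction of $f$ to $X^j\times U^s$ depends on each of the first $j$ variables. This will contradict (1). For $j=0$ take the identity.

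Given $f$, substitute a copy of $e$ for each of its last $s$ variables and apply (2). We find $a'\in X^j$ such that $f(a',\cdot)$ is non-constant on $U^s$. So it is non-constant on $U$ in one of these $s$ variables, when the others are suitably fixed in $U$. It therefore separates a pair \eqref{eq-pairs}. Substitute the corresponding $q$, in new variables, for that variable of $f$, and add its slack variable to the first $j$. The restriction of the new operation depends on this variable by the choice of the pair. It still depends on the first $j$ variables because $q$ maps a power of $U$ onto $U$. Finally, the new operation is onto when these $j+1$ variables are suitably fixed.
\end{proof}

For $X=B$, condition (2) only says that $|B|\geq2$. Hence:

\begin{corollary} If $|B|\geq 2$ and the surjective polymorphisms of $\bbB$ depend on boundedly many variables, then $\qcsp(\bbB)$ is Pspace-complete. \qed \end{corollary}

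The counting in the next proof adapts Simon's argument for Boolean functions of bounded sensitivity \cite{Simon}.

\begin{lemma}\label{lemma-junta} Let $\bbX$ be a strongly connected reflexive tournament with $q\geq3$ vertices, and let $s=q^2$. A polymorphism of $\bbX$ depends on at most $sq^{2s}$ variables. \end{lemma}

\begin{proof} Call two distinct vertices {\em linked} if they lie on a directed triangle.

\medskip
\noindent{\bf Claim 1.} {\em The graph of linked pairs is connected.}

\noindent{\em Proof of Claim 1.} Colour the vertices with two colours, using both, and take a shortest directed cycle on which both appear. Each chord lies on a shorter cycle, so its ends have the same colour. If the length is at least 5, the chords connect all vertices of the cycle, which is impossible. If it is 4, the colours alternate and a chord produces a triangle with both colours, which is again impossible. So the cycle is a triangle.

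\medskip
Let $f:\bbX^N\rightarrow\bbX$ be a polymorphism. An {\em $i$-step} replaces the $i$-th entry of a tuple by a linked vertex. Say that $i$ is {\em sensitive} at $\alpha$ if some $i$-step from $\alpha$ changes the value of $f$.

\medskip
\noindent{\bf Claim 2.} {\em At most $s$ coordinates are sensitive at any $\alpha$.}

\noindent{\em Proof of Claim 2.} A homomorphism from a directed triangle to $\bbX$ is constant or injective. So each sensitive coordinate yields a triangle through $\alpha$ that $f$ maps onto a directed triangle $v_0\rightarrow v_1\rightarrow v_2\rightarrow v_0$ with $v_0=f(\alpha)$. Suppose that two coordinates yield the same pair $(v_1,v_2)$. Varying both gives a homomorphism $g$ from the square of the reflexive triangle $0\rightarrow1\rightarrow2\rightarrow0$ to $\bbX$, with $g(p,0)=g(0,p)=v_p$. The arcs $(0,2)\rightarrow(1,2)\rightarrow(2,0)$ force $g(1,2)=v_2$. Then $(1,2)\rightarrow(1,0)$ gives $v_2\rightarrow v_1$, a contradiction.

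\medskip
\noindent{\bf Claim 3.} {\em Let $\emptyset\neq S\subseteq X^N$. If each $\alpha\in S$ has at most $p$ coordinates in which a step can leave $S$, then $|S|\geq q^{N-p}$.}

\noindent{\em Proof of Claim 3.} Use induction on $N$, the case $N=0$ being trivial, and slice $S$ according to the last entry. If all $q$ slices are non-empty, each has at least $q^{N-1-p}$ elements. Otherwise, by Claim 1, a non-empty slice is linked to an empty one. It satisfies the hypothesis with $p-1$, and so has at least $q^{N-p}$ elements.

\medskip
Let $S_i$ be the set of tuples at which $i$ is sensitive. If $f$ depends on its $i$-th variable then $S_i\neq\emptyset$, by Claim 1. Let an $i$-step from $\alpha$ to $\alpha'$ change $f$. If $j$ is sensitive at neither tuple, applying the same $j$-step to both preserves both values, so no $j$-step from $\alpha$ leaves $S_i$. Claims 2 and 3 give $|S_i|\geq q^{N-2s}$. Claim 2 also gives $\sum_i|S_i|\leq sq^N$, and the bound follows.
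\end{proof}

\noindent{\em Proof of Theorem \ref{theorem-tournaments}:} The NL case is proved in \cite{tournaments}. In the other case, reversing the arcs if necessary, we may assume that the initial component $X$ has more than one vertex. Every vertex has an in-neighbour in $X$, no arc enters $X$ from outside, and no vertex sends arcs to all of $X$.

Let $f$ be a surjective polymorphism of arity $r$, and take $\alpha$ with $f(\alpha)\in X$. There is a directed walk to $\alpha$ from each tuple of $X^r$, so $f$ preserves $X$. Condition (1) of Proposition \ref{prop-bounded} now holds by Lemma \ref{lemma-junta}. For (2), choose $a'\in X^j$ with $a'\rightarrow a$. Each tuple $(a,\beta)$ has an in-neighbour in $\{a'\}\times X^s$. If $f(a',\cdot)$ were constant on $X^s$, its value would thus send arcs to all vertices, which is impossible. Hence $\bbH$ is weakly S\l upecki, and Theorem \ref{theorem-main} applies. \qed

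\section{Deciding whether the QCSP is Pspace-complete}

We now prove Theorem \ref{theorem-meta}, starting with the easier half.

\begin{lemma}\label{lemma-upper} Local mobility can be decided in 2NEXPTIME. \end{lemma}

\begin{proof} Consider a move \eqref{eq-move} in the variables $x_w,y_w$ $(w\in Z)$. Choose $a\in B$ and $w_1,\dots,w_r\in Z$ such that $t(a,w_1(p),\dots,w_r(p))=p$ for all $p\in B$. Identify those places $j$ that have the same pair $(v_j,w_j)$. The move is unchanged and the first variable is still slack, so we may assume $r\leq 2|Z|^2$.

For each of the $|B|^{2|Z|}$ pairs $(b,c)$, guess $d$ and at most $|B|$ moves forming a path from $d(b)$ to $d(c)$. All operations involved have exponential arity, so their tables can be written down and checked in doubly exponential time. \end{proof}

\subsection{A doubly exponential grid}
A {\em tiling instance} consists of an integer $n\geq1$ in unary, a finite set $\Theta$ of tiles, a tile $\theta_0$, and relations $\mathrm{Hor},\mathrm{Ver}\subseteq\Theta^2$. A {\em tiling} is a map $\tau:\{0,\dots,2^{2^n}-1\}^2\rightarrow\Theta$ with $\tau(0,0)=\theta_0$ such that
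$$(\tau(u,v),\tau(u+1,v))\in\mathrm{Hor},\qquad (\tau(u,v),\tau(u,v+1))\in\mathrm{Ver}$$
whenever these are defined. Deciding whether a tiling exists is 2NEXPTIME-complete, by the standard encoding of computations with the input word written into the tiles (see \cite[Section 6.1]{BGG}). Tilings of singly exponential grids were used in a related way by Willard \cite{Willard} and by ten Cate and Dalmau \cite{CD}.

Let $D$ be the disjoint union of $\{0,1\}$, $\{-,\circ,+\}$ and $\{0,1\}^2$. For $b,x\in\{0,1\}$ and $p\in\{-,\circ,+\}$, let $\mathrm{cmp}_b(p,x)=p$ if $p\neq\circ$, and let $\mathrm{cmp}_b(\circ,x)$ be $-$, $\circ$ or $+$ according as $x<b$, $x=b$ or $x>b$. For $u,v\in\{0,1\}$ define partial operations by
$$\mathrm{inc}(-,1)=0,\qquad \mathrm{inc}(\circ,0)=1,\qquad \mathrm{inc}(+,u)=u,$$
$$\mathrm{right}(p,(u,v))=(\mathrm{inc}(p,u),v),\qquad \mathrm{up}(p,(u,v))=(u,\mathrm{inc}(p,v)).$$

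\begin{definition} The structure $\bbD$ on $D$ has ten relations: the unary relations $\{1\}$, $\{0\}$, $\{\circ\}$, $\{(0,0)\}$; the binary relations $\neq$ and a strict linear order $<$; and the ternary graphs of $\mathrm{cmp}_0$, $\mathrm{cmp}_1$, $\mathrm{right}$ and $\mathrm{up}$.

Given a tiling instance, $\bbT$ is the structure of the same signature on
$$T=\{\sx_1,\dots,\sx_n\}\cup\{\sfp_0,\dots,\sfp_n\}\cup\Theta\cup\{*\}$$
defined as follows.
\begin{enumerate}
\item The relations $\{\circ\}$ and $\{(0,0)\}$ become $\{\sfp_0\}$ and $\{\theta_0\}$. The other unary and binary relations are full.
\item Each $\mathrm{cmp}_b$ consists of the triples $(p,x,p')$ such that $(p,x)=(\sfp_{i-1},\sx_i)$ implies $p'=\sfp_i$, for all $i\in[n]$.
\item The relation $\mathrm{right}$ consists of the triples $(p,q,q')$ such that $p=\sfp_n$ and $q\in\Theta$ imply $(q,q')\in\mathrm{Hor}$. The relation $\mathrm{up}$ is defined likewise from $\mathrm{Ver}$.
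\end{enumerate}
\end{definition}

Let $\Omega=\{0,1\}^n$, ordered lexicographically, and let $\xi_i\in\{0,1\}^\Omega$ be the $i$-th coordinate function.

\begin{lemma}\label{lemma-grid} \mbox{}
\begin{enumerate}
\item If a tiling exists, there is a homomorphism $h:\bbD^\Omega\rightarrow\bbT$ with $h^{-1}(\sx_i)=\{\xi_i\}$ for all $i$.
\item If there are a homomorphism $h:\bbD^k\rightarrow\bbT$ and tuples $\beta_1,\dots,\beta_n\in\{0,1\}^k$ with $h(\beta_i)=\sx_i$, then a tiling exists.
\end{enumerate}
\end{lemma}

\begin{proof} For a binary word $s$ of length $i\leq n$, define $p_s\in\{-,\circ,+\}^\Omega$ by recording whether the first $i$ letters of $\omega\in\Omega$ come before $s$, equal $s$, or come after $s$. These tuples are distinct, the empty word gives the constant tuple $\circ$, and $p_{sb}=\mathrm{cmp}_b(p_s,\xi_{i+1})$ for $i<n$.

Read $u\in\{0,1\}^\Omega$ as a binary number, least significant digit first. For $s\in\Omega$, the tuple $\mathrm{inc}(p_s,u)$ is defined exactly when $s$ is the position of the first 0 in $u$, and it then equals $u+1$. Thus $(\{0,1\}^2)^\Omega$ is the grid to be tiled, and its horizontal and vertical steps are given by $\mathrm{right}(p_s,\cdot)$ and $\mathrm{up}(p_s,\cdot)$ with $s\in\Omega$.

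(1) Put $h(\xi_i)=\sx_i$, $h(p_s)=\sfp_{|s|}$ and $h(u,v)=\tau(u,v)$, and send all other tuples to $*$. The preceding observations show that $h$ is a homomorphism.

(2) The map $l\mapsto(\beta_1(l),\dots,\beta_n(l))$ from $[k]$ to $\Omega$ induces a homomorphism $\bbD^\Omega\rightarrow\bbD^k$ sending $\xi_i$ to $\beta_i$. So we may assume that $h$ is defined on $\bbD^\Omega$ and $h(\xi_i)=\sx_i$. By induction $h(p_s)=\sfp_{|s|}$. Also $h(0,0)=\theta_0$, and induction on $u+v$ shows that the values $h(u,v)$ are tiles and form a tiling.
\end{proof}

\subsection{Proof of Theorem \ref{theorem-meta}}
We first make $\bbD$ easy by adding an undefined value $\bot$, much as in the co-NP-complete example of Zhuk and Martin \cite{ZM}. Let $S'=D\cup\{\bot\}$ and $S=S'\cup\{o\}$. The structure $\bbS$ on $S$ has the same unary relations as $\bbD$. Its ternary relations are those of $\bbD$ together with all triples over $S'$ that have $\bot$ in one of the first two places. The symbols $\neq$ and $<$ are both interpreted as $S'\times S'$. There are two further relations,
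$$E=S\times S',\qquad H=\{(1,1)\}\cup\{(x,0):x\neq1\}\cup(\{\bot\}\times S').$$

\begin{lemma}\label{lemma-S} $\qcsp(\bbS)$ is in $\pitwo$. \end{lemma}

\begin{proof} Let $t(x,u,v)=x$ if $u=v\neq\bot$, and $t(x,u,v)=\bot$ otherwise. This operation is idempotent and preserves $S'$. To see that it is a polymorphism, only $H$ and the ternary relations need attention. In each of them, call the last place the output and the others the inputs. If no input is $\bot$, the inputs determine the output, which is not $\bot$. Apply $t$ to three tuples of such a relation. If an input of the result is $\bot$, the result is in the relation. Otherwise the second and third tuples are equal and avoid $\bot$, so the result is the first tuple.

The last two variables of $t$ are slack, since $t(x,0,0)=x$. We have $x=t(x,x,x)$, $t(x,x,y)=t(y,x,y)$ and $t(y,y,y)=y$. So two moves lead from $x$ to $y$, and Theorem \ref{theorem-main} applies.
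\end{proof}

\begin{prop}\label{prop-gap} From a tiling instance one can compute in polynomial time a structure $\bbB$ with the following properties. If a tiling exists then $\qcsp(\bbB)=\qcsp(\bbS)$. Otherwise every surjective polymorphism of $\bbB$ is a projection. \end{prop}

\begin{proof} Let $R\supseteq D$ be a set of size $|S\times T|$. Let $\bbR$ be the structure on $R$ with the unary and ternary relations of $\bbD$, the relation $\neq$, and a strict linear order extending that of $\bbD$. In the signature of $\bbD$, let $\bbB$ be the disjoint union of $\bbR$ and $\bbS\times\bbT$. Define $\sigma:B\rightarrow S$ to be the identity on $D$, the constant $\bot$ on $R\setminus D$, and the first projection on $S\times T$. Choose distinct two-element sets $E_x\subseteq R$ for $x\in B$. The remaining relations of $\bbB$ are:
\begin{itemize}
\item $(x,y)\in E$ if $y\in E_x\cup(S'\times T)$;
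\item $(x,y)\in H$ if $(\sigma x,\sigma y)\in H$ in $\bbS$, except when $x\in S\times\{\sx_i\}$ and $y\in S\times(T\setminus\{\sx_i\})$ for some $i$.
\end{itemize}
Then $\sigma$ is a homomorphism of $\bbB$ onto $\bbS$.

Suppose that a tiling exists. Extend the map $h$ of Lemma \ref{lemma-grid} (1) to $S^\Omega$ by the value $*$. It still preserves the ternary relations, since in $\bbT$ these impose no condition when an input is $*$. The only $H$-successor of $\xi_i$ is $\xi_i$. Hence $f(s,\alpha,\gamma)=(s,h(\alpha))$ is a homomorphism from $\bbS\times\bbS^\Omega\times\bbS^B$ to $\bbB$, and it takes the value $(s,\sx_i)$ when $\alpha=\xi_i$.

For the elements $b\in B$ not of the form $(s,\sx_i)$, choose distinct tuples $\gamma_b$ and redefine $f(\sigma b,(o,\dots,o),\gamma_b)=b$. A tuple containing $o$ occurs only in the first place of $E$ and $H$. The value of $\sigma f$ has not changed, and the exception in the definition of $H$ does not apply to $b$. So $f$ remains a homomorphism, and it is now onto. Lemma \ref{lemma-known} (3) gives $\qcsp(\bbB)=\qcsp(\bbS)$.

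Now suppose that no tiling exists, and let $f:\bbB^k\rightarrow\bbB$ be a surjective polymorphism. The set $R^k$ is connected under $\neq$, so its image lies in $R$ or in $S\times T$. Assume the latter. Choose $\alpha_i$ with $f(\alpha_i)=(0,\sx_i)$. Each element of $B$ has an $H$-successor in $\{0,1\}\subseteq R$, so $\alpha_i$ has an $H$-successor $\beta_i\in\{0,1\}^k$. Then $f(\beta_i)\in S\times\{\sx_i\}$. Restricting $f$ to $D^k$ and projecting to $T$ contradicts Lemma \ref{lemma-grid} (2).

Thus $f$ restricts to a polymorphism of $\bbR$, which is the projection on some coordinate $l$. Let $\alpha\in B^k$ and $y\in E_{\alpha_l}$. There is a $\beta\in R^k$ with $\beta_l=y$ and $(\alpha,\beta)\in E$, so $y\in E_{f(\alpha)}$. Hence $E_{\alpha_l}\subseteq E_{f(\alpha)}$, and therefore $f(\alpha)=\alpha_l$.
\end{proof}

\noindent{\em Proof of Theorem \ref{theorem-meta}:} Since $\pitwo\neq\mathrm{Pspace}$, Lemmas \ref{lemma-local}, \ref{lemma-easy} and \ref{lemma-hard} show that $\qcsp(\bbB)$ is Pspace-complete exactly when $\bbB$ is not locally mobile. Lemma \ref{lemma-upper} gives the upper bound. By Lemmas \ref{lemma-hard} and \ref{lemma-S}, the structure in Proposition \ref{prop-gap} has a Pspace-complete QCSP exactly when no tiling exists. \qed

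\section{S\l upecki graphs are hard to recognise}

Theorem \ref{theorem-slupecki} will follow from the next statement.

\begin{theorem}\label{theorem-graph} From a tiling instance one can compute in polynomial time a reflexive graph $\bbG$, all of whose idempotent polymorphisms are projections, that is S\l upecki if and only if no tiling exists. \end{theorem}

Constant maps are endomorphisms of a reflexive graph, so the regions of $\bbG$ have to be told apart by means of surjectivity. We use vertices $c_1,\dots,c_m$ with no common neighbour, and store the structures of the previous section among the common neighbours of $m-1$ of them.

\subsection{The construction}
Let $m=13$. For a structure $\bbA$ in the signature of $\bbD$, we define a graph $I(\bbA)$ with $m$ {\em parts}. Three parts $V_1,V_2,V_3$ are copies of $A$, and the copy of an element in $V_1$ is joined to its other two copies. Each of the ten relations gives a part consisting of its tuples, and a tuple is joined to the copy of its $i$-th entry in $V_i$. We number the parts so that part 1 belongs to the relation $\{1\}$, part 2 belongs to the relation $\{0\}$, and part 3 is $V_1$, which we identify with $A$.

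Part-preserving homomorphisms $I(\bbA)\rightarrow I(\bbA')$ correspond exactly to homomorphisms $\bbA\rightarrow\bbA'$. Each part of $I(\bbA^k)$ is the $k$-th power of the same part of $I(\bbA)$, with coordinatewise adjacency.

\begin{lemma}\label{lemma-perm} Let $\pi$ be a permutation of $[m]$. If an endomorphism of $I(\bbD)$ sends each part $j$ into part $\pi(j)$, then $\pi$ is the identity. \end{lemma}

\begin{proof} Consider the loopless graph on the parts that records which pairs are joined by an edge. The permutation $\pi$ is an automorphism of it. The parts $V_1,V_2,V_3$ have degrees $12,7,5$, and the degree of a relation is its arity. So $\pi$ fixes the $V_i$ and preserves arities. We obtain a map $D\rightarrow D$ sending each relation into its image under $\pi$. Both binary relations are irreflexive, so this map is a bijection. By counting pairs, $\pi$ fixes $\neq$ and hence $<$, so the map is the identity. Each relation is thus contained in its image under the permutation $\pi$, and therefore equals it. The ten relations are distinct, and the result follows. \end{proof}

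Let $Y$ be the disjoint union of the following {\em pieces}: $R=I(\bbD)$; $X=I(\bbD\times\bbT)$; and, for each non-identity permutation $\pi$ of $[m]$, a copy $J_\pi$ of $I(\bbD)$ in which part $j$ is renumbered $\pi(j)$. Let $J$ be the union of the $J_\pi$, and let $Y_j$ be the union of the parts numbered $j$. Fix $r_s\in R\cap Y_s$ for each $s\in[m]$, with $r_3\neq0$. Fix two distinct vertices $r',r''\in R\cap Y_3$ other than $r_3$. Take new vertices
$$C=\{c_1,\dots,c_m\},\quad A=\{a_1,\dots,a_n\},\quad W=\{w_e^s: e\subseteq[m],\ |e|=2,\ s\in[m]\}$$
and $u_1,\dots,u_n$. Put $K=W\cup\{u_1,\dots,u_n\}$ and $G_0=Y\cup C\cup A\cup K$. Let $P=G_0\times[m]$, and call $\{x\}\times[m]$ the {\em block} of $x$.

\begin{definition} The reflexive graph $\bbG$ on $G_0\cup P$ has the edges of the pieces, together with the following.
\begin{enumerate}
\item Each set $Y_j\setminus R$ is a clique, and so is $K$.
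\item $c_j$ is joined to $Y_i$ for all $i\neq j$, and to every $w_e^s$ with $j\notin e$.
\item $a_i$ is joined to $u_i$, to $Y_j$ for all $j\geq3$, and to every $w_e^s$ with $e\neq\{1,2\}$.
\item $w_e^s$ is joined to $Y\setminus\{r_s\}$.
\item $u_i$ is joined to $c_3,\dots,c_m$, to the vertex $0$ of $R\cap Y_3$, and to all of $Y\setminus R$ except the vertices $(d,t)\in X\cap Y_3$ with $t\neq\sx_i$.
\item $P$ forms a path that begins with the block of $r'$ and ends with the block of $r''$.
\item $(x,t)\in P$ is joined to $x$, to $r_1,\dots,r_m$, and to every $w_e^s$ with $s\neq t$.
\end{enumerate}
\end{definition}

Since $m$ is fixed, $\bbG$ can be computed in polynomial time. Let $\Gamma$ be the set of all maps $g:G\rightarrow C$ that fix $C$ pointwise and send $A$ into $\{c_1,c_2\}$; they need not preserve edges. A set $\Sigma\subseteq G$ is {\em small} if no $g\in\Gamma$ maps it onto $C$. Every set of fewer than $m$ vertices is small.

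\begin{lemma}\label{lemma-neighbours} \mbox{}
\begin{enumerate}
\item $C$ has no common neighbour, and the common neighbours of $C\setminus\{c_j\}$ form $Y_j$.
\item The only common neighbour of $a_i,c_3,\dots,c_m$ is $u_i$.
\item The common neighbours of $r_1,\dots,r_m$ form $P$, and $R$ has no common neighbour.
\item If $\Sigma$ is small and $|\Sigma\cap C|\leq m-2$, then $\Sigma$ has a common neighbour in $W$ or equals $\{a_i,c_3,\dots,c_m\}$ for some $i$. In both cases it has a common neighbour in $K$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) and (2) are read off the definition.

(3) The vertex $r_s$ is not adjacent to $c_s$ or to any $w^s_e$. The vertex $r_1$ is not adjacent to any $a_i$, $u_i$ or vertex of $Y\setminus R$. The vertices $r_1$ and $r_2$ have no common neighbour in $R$. Finally, a vertex of $P$ has at most $m+1$ neighbours in $R$.

(4) Suppose that $\Sigma$ contains $a_i,c_3,\dots,c_m$. If it had any further vertex, some $g\in\Gamma$ would map it onto $C$. So we are in the second case. If $\Sigma$ contains no such set, we can choose a pair $e$ such that $c_j\notin\Sigma$ for $j\in e$, and such that $e\neq\{1,2\}$ if $\Sigma$ meets $A$. Each of $w^1_e,\dots,w^m_e$ is then adjacent to all of $\Sigma\cap(A\cup C)$. As $\Sigma$ is small, it has fewer than $m$ other vertices, and each of them is non-adjacent to at most one of $w^1_e,\dots,w^m_e$.
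\end{proof}

In particular $\bbG$ is connected. The purpose of $P$ is the following rigidity property.

\begin{lemma}\label{lemma-rigid} Let $g$ be an endomorphism of $\bbG$ such that, for all $x$, each neighbour of $x$ in $R$ is a neighbour of $g(x)$. Then $g$ is the identity. \end{lemma}

\begin{proof} By Lemma \ref{lemma-neighbours} (3), $g(P)\subseteq P$. The neighbours of $r'$ in $P$ form its block, and similarly for $r''$, so $g$ maps each end block into itself. These blocks are joined by a unique shortest path in $P$. Hence $g$ fixes all other blocks pointwise. The common neighbours of the block of $x$ are $x,r_1,\dots,r_m$, so
\begin{equation}\label{eq-block} g(x)\in\{x,r_1,\dots,r_m\}\quad\text{if $g$ fixes the block of $x$ pointwise.}\end{equation}
A vertex of $W$ has at least eight neighbours in $R\cap Y_3$, whereas each $r_s$ has at most one. So $g$ fixes $W$ pointwise. The vertices of an end block have pairwise incomparable neighbourhoods in $W$, so they are fixed too. Thus \eqref{eq-block} applies to every $x\in G_0$.

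Each $x\in G_0\setminus\{r_1,\dots,r_m\}$ is adjacent to all of $w^1_e,\dots,w^m_e$ for some $e$, while no $r_s$ is. So $g(x)=x$. Finally $g(r_s)$ is adjacent to all of $C\setminus\{c_s\}$, hence lies in $Y_s$ and equals $r_s$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem-graph}}

\begin{lemma}\label{lemma-yes} If a tiling exists then $\bbG$ is not S\l upecki. \end{lemma}

\begin{proof} For $v\in G$ let $\alpha_v=(g(v))_{g\in\Gamma}$. These tuples are distinct, and they are pairwise non-adjacent because $C$ is independent. We construct a polymorphism $f:\bbG^\Gamma\rightarrow\bbG$ with $f(\alpha_v)=v$ for all $v$. It will be onto, and it cannot depend on a single variable because no $g\in\Gamma$ is injective.

Define $\eta_i\in\{0,1\}^\Gamma$ by $\eta_i(g)=0$ if $g(a_i)=c_1$ and $\eta_i(g)=1$ if $g(a_i)=c_2$. Every element of $\Omega$ occurs as $(\eta_1(g),\dots,\eta_n(g))$. So Lemma \ref{lemma-grid} (1) provides a homomorphism $\bbD^\Gamma\rightarrow\bbT$ sending $\eta_i$ to $\sx_i$. Pairing it with a projection to $\bbD$ gives a part-preserving homomorphism $h:I(\bbD^\Gamma)\rightarrow X$ with $h(\eta_i)\in D\times\{\sx_i\}$. Let $\sigma:R\cup X\rightarrow R$ be the identity on $R$ and the natural projection on $X$.

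Let $\beta\in G^\Gamma$ be different from all the $\alpha_v$, and let $\Sigma(\beta)$ be the set of $v$ such that $\alpha_v$ is adjacent to $\beta$. This set is small, because $\beta_g$ is a common neighbour of $g(\Sigma(\beta))$. It contains $C\setminus\{c_j\}$ exactly when $\beta\in Y_j^\Gamma$; in that case we call $\beta$ {\em pure}. Define $f(\beta)$ as follows.
\begin{enumerate}
\item[(a)] If $\beta$ is pure and all its entries lie in $R\cup X$, let $f(\beta)=h(\sigma\beta)$.
\item[(b)] If $\beta$ is pure and has an entry in $J$, let $f(\beta)$ be the first such entry, for a fixed ordering of $\Gamma$.
\item[(c)] If $\Sigma(\beta)=\{a_i,c_3,\dots,c_m\}$, let $f(\beta)=u_i$.
\item[(d)] Otherwise let $f(\beta)\in W$ be a common neighbour of $\Sigma(\beta)$, given by Lemma \ref{lemma-neighbours} (4).
\end{enumerate}

We first check that $f(\beta)$ is adjacent to all of $\Sigma(\beta)$. This is clear in cases (c) and (d). If $\beta\in Y_j^\Gamma$ then $f(\beta)\in Y_j\setminus R$. By smallness, $\Sigma(\beta)$ is contained in $(C\setminus\{c_j\})\cup A$ and meets $A$ only if $j\geq3$, which suffices.

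Now let $\beta,\beta'$ be adjacent and different from all the $\alpha_v$. Their images lie in $K\cup(Y\setminus R)$. If both are pure and lie in the same $Y_j^\Gamma$, the images lie in the clique $Y_j\setminus R$. If both are pure with different indices $j$, then $\beta_g$ and $\beta'_g$ lie in the same piece for every $g$. So either (a) applies to both, or (b) applies to both and selects the same coordinate, and the edge is preserved.

In all other cases one image lies in $K$. By the definition of $\bbG$, we need only consider $f(\beta)=u_i$ and $f(\beta')\in X\cap Y_3$. Here each $\beta_g$ is adjacent to $g(a_i),c_3,\dots,c_m$. If $g(a_i)=c_1$ then $\beta_g\in Y_2$, the part of the relation $\{0\}$, and its neighbour $\beta'_g\in(R\cup X)\cap Y_3$ satisfies $\sigma\beta'_g=0$. In the same way $g(a_i)=c_2$ gives $\sigma\beta'_g=1$. So $f(\beta')=h(\eta_i)$, which is adjacent to $u_i$.
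\end{proof}

For the converse we must cope with arbitrary preimages of the $c_j$. The next lemma does so one coordinate at a time.

\begin{lemma}\label{lemma-frame} For every $z\in G^m$ there is a homomorphism $\varphi:R\rightarrow\bbG$ such that
\begin{enumerate}
\item the image of part $j$ is adjacent to $z_i$ for all $i\neq j$;
\item for each $x\in G$ there is a $b\in\{0,1\}$ such that $x,z_3,\dots,z_m,\varphi(b)$ have a common neighbour;
\item if $z=(c_1,\dots,c_m)$ then $\varphi$ is the inclusion, and otherwise $\varphi(R)\subseteq J\cup K$.
\end{enumerate}
\end{lemma}

\begin{proof} Note that every vertex of $K$ is adjacent to all of $J\cup K$, and to $0\in R$.

Suppose first that $z_j=c_{\pi(j)}$ for a permutation $\pi$. Let $\varphi$ be the inclusion if $\pi$ is the identity, and the natural isomorphism onto $J_\pi$ otherwise. Then (1) and (3) hold. In (2), if $x=z_1$ take $b=0$ and the neighbour $\varphi(r_2)$. If $x=z_2$ take $b=1$ and the neighbour $\varphi(r_1)$. For any other $x$, Lemma \ref{lemma-neighbours} (4) gives a common neighbour of $x,z_3,\dots,z_m$ in $K$, and it is adjacent to $\varphi(0)$.

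Otherwise the entries of $z$ do not cover $C$, so they cover at most one set $C\setminus\{c_i\}$. Let $\Sigma_j=\{z_l:l\neq j\}$. If $\Sigma_j=C\setminus\{c_i\}$, choose $y_j\in J\cap Y_i$. For every other $j$, let $y_j\in K$ be a common neighbour of $\Sigma_j$. We take one precaution: if $\Sigma_3=C\setminus\{c_i\}$ and $\{z_3,\dots,z_m\}=C\setminus\{c_i,c_h\}$ for some $h$, we choose $y_3$ with a neighbour in $Y_h$. This is possible because $J$ has edges between any two parts.

The $y_j$ are pairwise adjacent, so sending part $j$ to $y_j$ defines a homomorphism satisfying (1) and (3). For (2), if $\{x,z_3,\dots,z_m\}$ has a common neighbour in $K$, that vertex is adjacent to $y_3$. If not, this set is $C\setminus\{c_l\}$ for some $l$, and we need a neighbour of $y_3$ in $Y_l$. There is one if $y_3\in K$. If $y_3\in Y_i$, then $c_i$ is not an entry of $z$, so the precaution applied and $l\in\{i,h\}$. We use $y_3$ itself or its chosen neighbour.
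\end{proof}

\begin{lemma}\label{lemma-no} Let $f:\bbG^k\rightarrow\bbG$ be a surjective polymorphism. If $f$ is idempotent, or if no tiling exists, then $f$ is a projection. \end{lemma}

\begin{proof} Choose $\gamma_j$ with $f(\gamma_j)=c_j$, taking $\gamma_j=(c_j,\dots,c_j)$ if $f$ is idempotent. For $l\in[k]$, let $\varphi_l$ be given by Lemma \ref{lemma-frame} for $z=(\gamma_1(l),\dots,\gamma_m(l))$. Together they define a homomorphism $\Phi:I(\bbD^k)\rightarrow\bbG^k$. By Lemmas \ref{lemma-frame} (1) and \ref{lemma-neighbours} (1), $f\Phi$ sends part $j$ into $Y_j$. The graph $I(\bbD^k)$ is connected, because $D^k$ is connected under $\neq$. So the image of $f\Phi$ lies in a single piece.

\medskip
\noindent{\bf Claim.} {\em This piece is $R$.}

\noindent{\em Proof of Claim.} If $f$ is idempotent then $f\Phi(r,\dots,r)=r$ for $r\in R$, and we are done. So assume that no tiling exists. Restricting to constant tuples and using Lemma \ref{lemma-perm} excludes the pieces $J_\pi$. Suppose the piece is $X$, and choose $\alpha_i$ with $f(\alpha_i)=a_i$. By Lemma \ref{lemma-frame} (2), there is a $\beta_i\in\{0,1\}^k$ such that $\alpha_i,\gamma_3,\dots,\gamma_m,\Phi(\beta_i)$ have a common neighbour. By Lemma \ref{lemma-neighbours} (2), $f$ maps this neighbour to $u_i$. Hence $f\Phi(\beta_i)\in D\times\{\sx_i\}$. Projecting to $\bbT$ contradicts Lemma \ref{lemma-grid} (2).

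\medskip
Thus $f\Phi$ is induced by a polymorphism of $\bbD$. This is a projection, say the first. By Lemma \ref{lemma-frame} (3), for each $l\geq 2$ the vertices $\varphi_l(r_1),\dots,\varphi_l(r_m)$ have a common neighbour $y_l$ in $P$ or in $K$. Consider the endomorphism $g(x)=f(x,y_2,\dots,y_k)$. If $x$ is adjacent to $\varphi_1(r)$ with $r\in R\cap Y_j$, then $(x,y_2,\dots,y_k)$ is adjacent to $\Phi(r,r_j,\dots,r_j)$, so $g(x)$ is adjacent to $r$.

If $\varphi_1(R)\subseteq J\cup K$, then $g$ would send each vertex of $K$ to a common neighbour of $R$, contrary to Lemma \ref{lemma-neighbours} (3). So $\varphi_1$ is the inclusion, and $g$ is the identity by Lemma \ref{lemma-rigid}.

We finish with a connectivity argument, as in \cite{KLP}. If $f(\cdot,y)$ is the identity and $y'$ is adjacent to $y$, then $f(\cdot,y')$ satisfies the hypothesis of Lemma \ref{lemma-rigid} and is also the identity. Since $\bbG^{k-1}$ is connected, $f$ is the first projection.
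\end{proof}

Lemmas \ref{lemma-yes} and \ref{lemma-no} prove Theorem \ref{theorem-graph}.

\medskip
\noindent{\em Proof of Theorem \ref{theorem-slupecki}:} Hardness is Theorem \ref{theorem-graph}. For the upper bound, recall that an operation on a set of size $q\geq3$ is onto and depends on two or more variables exactly when it fails to preserve the relation consisting of the $q$-tuples with a repeated entry \cite{Lau}. After identifying variables, such a failure occurs in arity at most $q^q$. A polymorphism of this arity can be guessed and checked in doubly exponential time. \qed

\begin{corollary}\label{cor-arity} There are an $\varepsilon>0$ and infinitely many reflexive graphs $\bbG$ that are not S\l upecki, although each of their surjective polymorphisms of arity at most $2^{|G|^\varepsilon}$ depends on a single variable. \end{corollary}

\begin{proof} By the nondeterministic time hierarchy theorem, some language in 2NEXPTIME is not in $\mathrm{NTIME}(2^{2^N})$. By Theorem \ref{theorem-graph}, it reduces in polynomial time to the failure of the S\l upecki property for reflexive graphs with at most $N^c$ vertices, for some $c$ and all large $N$. If the statement failed for $\varepsilon=1/(2c)$, we could accept this language on large inputs by guessing a polymorphism of arity at most $2^{\sqrt N}$. This takes time $N^{O(2^{\sqrt N})}$, a contradiction. \end{proof}

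\end{document}
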